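\documentclass[12pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{defn}{Definition}

\begin{document}
\title{A monotone iteration for classical and quantum Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\bf Abstract.} Georgiou and Pavon showed that a positivity improving quantum
channel can be rescaled, in an essentially unique way, to a doubly stochastic one,
and that the Schr\"odinger system of a positive Markov kernel has an essentially
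unique solution. Their proofs rest on Birkhoff's contraction theorem. We obtain both
results from a single increasing sequence that starts at zero. At each step, the mass
that the current iterate lacks is supplied by a multiple of the identity. One trace
identity shows that the mass never exceeds one and that it equals one in the limit.
The limit lies below every normalized solution, so uniqueness is immediate. No metric,
fixed point theorem or variational argument is needed. The missing mass is exactly
the error of the iterate, and the same identity shows that it decays geometrically.
\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger \cite{Sch} asked in 1931 how a cloud of independent particles is most
likely to have moved between two observed distributions. His answer reweights the
prior law by a function of the initial position and a function of the final one. These
functions must solve a nonlinear system, whose solvability was first proved by Fortet
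\cite{Fortet}. On a finite state space this is the matrix scaling problem of Sinkhorn
\cite{Sink64}. Its analogue for positive maps on matrices is due to Gurvits
\cite{Gurvits} and, by another method, to Georgiou and Pavon \cite{GP}. The latter
authors treat the classical and the quantum problem side by side and prove existence
and uniqueness for both \cite[Theorems 3, 5 and 6]{GP}.

Many proofs are known; see the review \cite{Idel}. The shortest are of three kinds.
The first combines Birkhoff's theorem on the Hilbert metric \cite{Birkhoff} with the
contraction principle, and then checks that the invariant ray consists of fixed points
\cite{FL,GP}. The second invokes Brouwer's theorem \cite{AS,Friedland}. The third shows
that a potential, such as a ratio of determinants, attains its minimum in the interior
of a cone, and then differentiates it \cite{Sink74,Gurvits}. The last two yield
existence, and need further arguments for uniqueness and for the convergence of an
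algorithm.

Here we give a proof that uses only the ordering of matrices and the convergence of a
bounded increasing sequence. In the quantum case the equation to be solved is
$Y^{-1}=\cE^\dagger(\cE(Y)^{-1})$, where $\cE(Y)\ge a(\tr Y)I$ for some $a>0$ and all
$Y\geq 0$. We iterate
\begin{equation}\label{eq:intro}
Y_0=0,\qquad
Y_{k+1}^{-1}=\cE^\dagger\Big(\big[\cE(Y_k)+a(1-\tr Y_k)I\big]^{-1}\Big).
\end{equation}
The added term vanishes on matrices of trace one. It is large enough to let the
iteration start from zero, and small enough to keep it order preserving. Existence,
uniqueness and a rate of convergence are then all read off from this one sequence.

The closest earlier argument is that of Fortet; see \cite{EP,Leonard} for modern
accounts. He too modifies the natural iteration to obtain a monotone sequence, and
removes the modification in the limit by a form of the pairing identity used below,
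which also appears in \cite{GP}. His modification truncates by pointwise maxima and
minima, which Hermitian matrices do not have. It also leaves the positivity of the
limit, and uniqueness, to be proved separately. Galichon, Kominers and Weber
\cite{GKW} use a monotone iteration for a different, inhomogeneous system, in which
mass may remain unmatched. Splitting a rank-one part off a positive operator goes back
to Doeblin and is standard in linear Perron--Frobenius theory \cite{Nummelin,CKO}.
What is new, to our knowledge, is the use of this splitting to make the solution of the
Schr\"odinger system the least fixed point of an order preserving map.

Section \ref{sec:mono} contains the whole argument. Sections \ref{sec:classical} and
\ref{sec:quantum} translate it into the classical and the quantum statements of
\cite{GP}, and Section \ref{sec:general} applies it to general quantum marginals.
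Section \ref{sec:example} works out an example.

\section{The monotone iteration}\label{sec:mono}

Let $\cS$ be either the space of Hermitian $n\times n$ matrices or the space of real
diagonal ones, which we identify with $\mathbb R^n$. Write $\cS_+$ and $\cS_{++}$ for
its positive semidefinite and positive definite elements, and $X\le Y$ when
$Y-X\in\cS_+$. Adjoints refer to $\langle X,Y\rangle=\tr(XY)$, which is nonnegative for
$X,Y\in\cS_+$.

A linear map $\cE:\cS\to\cS$ is {\em positivity improving} if it sends
$\cS_+\setminus\{0\}$ into $\cS_{++}$. For such a map, let $a$ and $b$ be the minimum
and the maximum of $\langle Z,\cE(Y)\rangle$ over all $Y,Z\in\cS_+$ of trace one. Then
$0<a\le b$ and
\begin{equation}\label{eq:ab}
a(\tr Y)I\le\cE(Y)\le b(\tr Y)I\qquad(Y\in\cS_+).
\end{equation}
By symmetry $\cE^\dagger$ obeys the same bounds, so it is positivity improving as well.

\begin{defn}{\em
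A {\em division} is a continuous, order reversing map $\cD:\cS_{++}\to\cS_+$ such that
\[
\cD(\lambda X)=\lambda^{-1}\cD(X)\quad(\lambda>0),\qquad\langle X,\cD(X)\rangle=1 .
\]}
\end{defn}

The two examples that we need are $x\mapsto\bp/x$ (entrywise) on $\mathbb R^n$, for a
probability vector $\bp$, and $X\mapsto\frac1nX^{-1}$ on Hermitian matrices. A division
never takes the value $0$. Hence, for divisions $\cD_0$ and $\cD_T$, we may go around
the diagram
\[
\begin{array}{ccc}
\hat\phi_0 & \overset{\cE^\dagger}{\longrightarrow} & \hat\phi_T\\[4pt]
{\scriptstyle\cD_0}\uparrow\phantom{\scriptstyle\cD_0} & &
\phantom{\scriptstyle\cD_T}\downarrow{\scriptstyle\cD_T}\\[4pt]
\phi_0 & \overset{\cE}{\longleftarrow} & \phi_T
\end{array}
\]
starting from any nonzero $\phi_T\in\cS_+$.

\begin{thm}\label{thm:main}
Let $\cE$ be positivity improving and let $\cD_0,\cD_T$ be divisions. Then
\[
\cC:=\cD_T\circ\cE^\dagger\circ\cD_0\circ\cE
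\]
has a fixed point in $\cS_+\setminus\{0\}$, which is unique up to a positive factor.
\end{thm}

\noindent{\bf Proof:}
For $Y\in\cS_+$ put
\[
\cL(Y):=\cE(Y)+a(1-\tr Y)I,\qquad \cG:=\cD_T\circ\cE^\dagger\circ\cD_0\circ\cL .
\]
By \eqref{eq:ab}, $\cL$ preserves order and $\cL(Y)\ge\cL(0)=aI$. So
$\cG:\cS_+\to\cS_+$ is well defined, continuous and order preserving, and it agrees
with $\cC$ on matrices of trace one. With $Z:=\cD_0(\cL(Y))\neq0$ we have
\[
\langle Z,\cE(\cG(Y))\rangle
=\langle\cE^\dagger(Z),\cD_T(\cE^\dagger(Z))\rangle=1=\langle Z,\cL(Y)\rangle,
\]
that is,
\begin{equation}\label{eq:key}
\boxed{\ \langle Z,\cE(\cG(Y)-Y)\rangle=a\,(1-\tr Y)\,\tr Z.\ }
\end{equation}

Let $Y_0=0$ and $Y_{k+1}=\cG(Y_k)$. Since $Y_0\le Y_1$, the sequence increases. At
$Y=Y_k$ the left side of \eqref{eq:key} is nonnegative, so $\tr Y_k\le1$. The sequence
therefore converges to some $Y_*=\cG(Y_*)$. At $Y=Y_*$ the left side of \eqref{eq:key}
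is zero, so $\tr Y_*=1$ and $\cC(Y_*)=Y_*$.

Let $W$ be any fixed point of $\cC$. As $\cC$ is homogeneous of degree one, we may
assume that $\tr W=1$, so that $\cG(W)=W$. Applying $\cG$ repeatedly to $0\le W$ gives
$Y_*\le W$. The traces are equal, hence $W=Y_*$.\hfill$\Box$

\begin{remark}\label{rem:rate}{\em
{\bf Numerical algorithm.} Since $Y_k\le Y_*$, the error in the trace norm is exactly
the missing mass $e_k:=1-\tr Y_k$. At $Y=Y_k$, the left side of \eqref{eq:key} is at
most $b(e_k-e_{k+1})\tr Z$, by \eqref{eq:ab}. Thus $ae_k\le b(e_k-e_{k+1})$, and
\[
\|Y_*-Y_k\|_1=1-\tr Y_k\le(1-a/b)^k .
\]
Any smaller positive number may be used in place of $a$.}
\end{remark}

Theorem \ref{thm:main} is all that the later sections require. Georgiou and Pavon also
show that the unmodified iteration is contractive and converges
\cite[Lemma 1, Remark 1 and the proof of Theorem 6]{GP}. For completeness we derive this
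from \eqref{eq:ab} too, by a familiar concavity argument (compare \cite{Krause}). Call
nonzero $W,Y\in\cS_+$ {\em comparable} if $sY\le W\le tY$ for some $s,t>0$. Their Hilbert
distance $d_H(W,Y)$ is the least value of $\log(t/s)$.

\begin{prop}\label{prop:plain}
For comparable $W$ and $Y$ we have $d_H(\cC(W),\cC(Y))\le(1-a/b)\,d_H(W,Y)$. For every
nonzero $W\in\cS_+$, the iterates $\cC^k(W)$ converge to a positive multiple of $Y_*$.
\end{prop}

\noindent{\bf Proof:}
Put $\theta=a/b$. Scale $W$ and $Y$ to trace one, and let $sY\le W\le tY$, so that
$s\le1\le t$. By \eqref{eq:ab} and the weighted arithmetic--geometric mean inequality,
\[
\cE(W)\ge s\,\cE(Y)+a(1-s)I\ge\big(s+\theta(1-s)\big)\cE(Y)\ge s^{1-\theta}\cE(Y).
\]
Exchanging $W$ and $Y$ gives $\cE(W)\le t^{1-\theta}\cE(Y)$. The map
$\cD_T\circ\cE^\dagger\circ\cD_0$ is order preserving and homogeneous of degree one, so
it preserves both inequalities. This proves the first claim.

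For the second, $\cE(W)$ and $\cE(Y_*)$ are positive definite, so $\cC(W)$ is comparable
with $\cC(Y_*)=Y_*$. For $k\ge1$, let $s_k,t_k$ be the best constants in
$s_kY_*\le\cC^k(W)\le t_kY_*$. Applying $\cC$ shows that the intervals $[s_k,t_k]$ are
nested, and $t_k/s_k\to1$ by the first claim.\hfill$\Box$

\medskip
The iteration in \cite{GP} starts from $\hat\phi_0$ instead of $\phi_T$. This amounts to
exchanging $(\cE,\cD_0)$ with $(\cE^\dagger,\cD_T)$, which leaves our hypotheses
unchanged.

\section{The classical Schr\"odinger system}\label{sec:classical}

The following is \cite[Theorem 3]{GP}. Products of vectors are taken entrywise.

\begin{thm}\label{thm:classical}
Let $\Pi=[\pi_{ij}]$ be an $n\times n$ matrix with positive entries, and let
$\bp_0,\bp_T$ be probability vectors. There are nonnegative vectors
$\varphi_0,\varphi_T,\hat\varphi_0,\hat\varphi_T$ such that
\begin{equation}\label{eq:classical}
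\varphi_0=\Pi\varphi_T,\qquad\hat\varphi_T=\Pi^\dagger\hat\varphi_0,\qquad
\varphi_0\hat\varphi_0=\bp_0,\qquad\varphi_T\hat\varphi_T=\bp_T .
\end{equation}
They are unique up to $(\varphi,\hat\varphi)\mapsto(c\varphi,c^{-1}\hat\varphi)$ with
$c>0$. The vectors $\varphi_0$ and $\hat\varphi_T$ are positive, while $\hat\varphi_0$
and $\varphi_T$ vanish exactly where $\bp_0$ and $\bp_T$ do. In particular, all four are
positive when the marginals are.\footnote{The statement in \cite{GP} asserts that all four
vectors are positive. By the last two equations in \eqref{eq:classical}, this presupposes
positive marginals.}
\end{thm}

\noindent{\bf Proof:}
In any nonnegative solution, $\varphi_T$ and $\hat\varphi_0$ are nonzero, so $\varphi_0$
and $\hat\varphi_T$ are positive. This gives the claim about zeros. It also shows that
the solutions correspond exactly to the fixed points $\varphi_T$ of $\cC$ for $\cE=\Pi$,
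$\cD_0(x)=\bp_0/x$ and $\cD_T(x)=\bp_T/x$. Apply Theorem \ref{thm:main}.\hfill$\Box$

\medskip
Here $a$ and $b$ are the smallest and the largest entry of $\Pi$.

The bridge \cite[Theorem 4]{GP} follows in the usual way. Let $P$ be a law on paths
$x=(x_0,\dots,x_T)$ with positive initial marginal $p_0$ and with
$\pi_{ij}=P(x_T=j\mid x_0=i)>0$, and let $\bp_0,\bp_T$ be positive. By
\eqref{eq:classical}, the law
\[
Q^\circ(x)=P(x)\,\frac{\hat\varphi_0(x_0)\,\varphi_T(x_T)}{p_0(x_0)}
\]
has end-point marginals $\bp_0$ and $\bp_T$. For every law $Q$ with these marginals, the
relative entropies satisfy
\[
\mathbb D(Q\|P)=\mathbb D(Q\|Q^\circ)
+\sum_i\bp_0(i)\log\frac{\hat\varphi_0(i)}{p_0(i)}+\sum_j\bp_T(j)\log\varphi_T(j).
\]
The two sums do not depend on $Q$, so $Q^\circ$ is the unique minimizer of
$\mathbb D(Q\|P)$ among such laws.

\section{The quantum Schr\"odinger system}\label{sec:quantum}

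\subsection{Channels and their rescalings}

From now on $\cS$ is the space of Hermitian matrices. As in \cite{GP}, a Kraus map is
written $\cE^\dagger(\rho)=\sum_iE_i\rho E_i^\dagger$, and its adjoint
$\cE(X)=\sum_iE_i^\dagger XE_i$ satisfies $\cE(I)=I$. It may be the composition of the
steps of an evolution from time $0$ to time $T$. Given matrices $\chi_0,\chi_T$, with
$\chi_0$ invertible, define the multiplicative transformation
\begin{equation}\label{eq:F}
\cF^\dagger(\cdot):=\chi_T\,\cE^\dagger\big(\chi_0^{-1}(\cdot)\chi_0^{-\dagger}\big)\,
\chi_T^\dagger .
\end{equation}
This map is completely positive, with coefficients $\chi_TE_i\chi_0^{-1}$, and
\begin{equation}\label{eq:FI}
\cF(I)=\chi_0^{-\dagger}\,\cE(\chi_T^\dagger\chi_T)\,\chi_0^{-1}.
\end{equation}
It is a Kraus map when $\cF(I)=I$, and it is {\em doubly stochastic} when in addition
$\cF^\dagger(I)=I$.

\subsection{Uniform marginals}

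The next two statements are Theorems 5 and 6 of \cite{GP}.

\begin{thm}\label{thm:ds}
Let $\cE^\dagger$ be a positivity improving Kraus map. There is a pair
$\phi_0,\phi_T\in\cS_{++}$, unique up to a common positive factor, such that
\eqref{eq:F} is doubly stochastic for all factorizations $\phi_0=\chi_0^\dagger\chi_0$
and $\phi_T=\chi_T^\dagger\chi_T$. This pair satisfies $\cE(\phi_T)=\phi_0$.
\end{thm}

It is a restatement of the following result on the Schr\"odinger system.

\begin{thm}\label{thm:system}
Let $\cE^\dagger$ be a positivity improving Kraus map. There is a pair
$\phi_0,\phi_T\in\cS_{++}$, unique up to a common positive factor, such that
\begin{equation}\label{eq:quantum}
\cE(\phi_T)=\phi_0,\qquad\cE^\dagger(\phi_0^{-1})=\phi_T^{-1}.
\end{equation}
\end{thm}

\noindent{\bf Proof of Theorem \ref{thm:system}:}
Take $\cD_0(X)=\cD_T(X)=\frac1nX^{-1}$ in Theorem \ref{thm:main}. The factors $n$
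cancel, and $\cC(Y)=[\cE^\dagger(\cE(Y)^{-1})]^{-1}$ is always positive definite. The
system \eqref{eq:quantum} says precisely that $\cC(\phi_T)=\phi_T$ and
$\phi_0=\cE(\phi_T)$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:ds}:}
For any factorizations, \eqref{eq:F} and \eqref{eq:FI} give
\[
\cF(I)=\chi_0^{-\dagger}\,\cE(\phi_T)\,\chi_0^{-1},\qquad
\cF^\dagger(I)=\chi_T\,\cE^\dagger(\phi_0^{-1})\,\chi_T^\dagger .
\]
Both equal $I$ if and only if \eqref{eq:quantum} holds.\hfill$\Box$

\medskip
In this case the sequence $Y_k$ is the one displayed in \eqref{eq:intro}.

\subsection{General marginals}\label{sec:general}

Georgiou and Pavon conjectured that a bridge of the form \eqref{eq:F} joins any two
density matrices. Friedland \cite{Friedland} proved this for positive definite marginals
by Brouwer's theorem. Franks \cite{Franks} studied the problem for general completely
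positive maps by means of triangular scalings and leading principal blocks. His device
supplies a third example of a division, so our iteration constructs these bridges too.

Let $\rho=\diag(r_1,\dots,r_n)$ be a density matrix with
$r_1\ge\dots\ge r_n\ge r_{n+1}:=0$. For $X\in\cS_{++}$, let $X_{[j]}$ be the leading
$j\times j$ block, and set
\[
\cD_\rho(X):=\sum_{j=1}^n(r_j-r_{j+1})\,\big(X_{[j]}^{-1}\oplus0\big).
\]
Each term is continuous, order reversing and homogeneous of degree $-1$, and
$\langle X,\cD_\rho(X)\rangle=\sum_jj(r_j-r_{j+1})=1$. So $\cD_\rho$ is a division. If
$X=R^\dagger R$ with $R$ upper triangular, then
$X_{[j]}^{-1}\oplus0=R^{-1}(I_j\oplus0)R^{-\dagger}$, and hence
\begin{equation}\label{eq:chol}
\cD_\rho(R^\dagger R)=R^{-1}\rho R^{-\dagger}.
\end{equation}

\begin{thm}\label{thm:general}
Let $\cE^\dagger$ be a positivity improving Kraus map and let $\rho_0,\rho_T$ be density
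matrices. There are $\chi_0,\chi_T$, with $\chi_0$ invertible and $\chi_T$ of the same
rank as $\rho_T$, such that \eqref{eq:F} is a Kraus map with
$\cF^\dagger(\rho_0)=\rho_T$.
\end{thm}

\noindent{\bf Proof:}
After a unitary change of basis at each end, both marginals are diagonal with
nonincreasing entries. Let $\phi_T$ be the fixed point given by Theorem \ref{thm:main}
for $\cD_0=\cD_{\rho_0}$ and $\cD_T=\cD_{\rho_T}$. Take Cholesky factorizations
\[
\cE(\phi_T)=R_0^\dagger R_0,\qquad
\cE^\dagger(R_0^{-1}\rho_0R_0^{-\dagger})=R_T^\dagger R_T .
\]
By \eqref{eq:chol}, the fixed point equation reads
$\phi_T=R_T^{-1}\rho_TR_T^{-\dagger}$. Put $\chi_0=R_0$ and
$\chi_T=\rho_T^{1/2}R_T^{-\dagger}$. Then $\chi_T^\dagger\chi_T=\phi_T$, so $\cF(I)=I$ by
\eqref{eq:FI}. Also $\cF^\dagger(\rho_0)=\chi_TR_T^\dagger R_T\chi_T^\dagger=\rho_T$.
\hfill$\Box$

\medskip
These factors are triangular in the eigenbases of the marginals. We make no claim about
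the Hermitian factors requested in the last clause of \cite[Conjecture 1]{GP}.

\section{An example}\label{sec:example}

The first channel among the examples of \cite{GP} is
\[
\cE(Y)=\cE^\dagger(Y)=\frac12
\begin{bmatrix}y_{11}+y_{22}&y_{21}\\ y_{12}&y_{11}+y_{22}\end{bmatrix}.
\]
For a density matrix $Y$, the eigenvalues of $\cE(Y)$ are $\frac12(1\pm|y_{12}|)$, so
$a=\frac14$ and $b=\frac34$. Take the marginals used there,
$\rho_0=\diag(\frac14,\frac34)$ and $\rho_T=\diag(\frac23,\frac13)$. On diagonal
matrices, $\cD_\rho(X)=\rho X^{-1}$ whatever the order of the basis. For diagonal $Y$ of
trace $\tau$ we find $\cL(Y)=\frac{1+\tau}4I$ and $\cG(Y)=\frac{1+\tau}2\rho_T$. Hence
\[
Y_k=(1-2^{-k})\,\rho_T .
\]
The error is $2^{-k}$, against the bound $(2/3)^k$ of Remark \ref{rem:rate}. The limit
gives $\phi_T=\diag(\frac23,\frac13)$, $\phi_0=\frac12I$,
$\hat\phi_0=\diag(\frac12,\frac32)$ and $\hat\phi_T=I$, as reported in \cite{GP}.

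\section{Concluding remarks}

The classical and the quantum theorem both follow from the lower bound in \eqref{eq:ab}
and the identity \eqref{eq:key}. Complete positivity and preservation of the trace play
no part in Theorem \ref{thm:main}. The gain is in the proof, and in having iterates that
approach the solution from below with a known error. We do not claim a faster algorithm:
the modified iteration needs a positive lower bound for $a$, and Birkhoff's theorem gives
the unmodified one a better contraction constant than our $1-a/b$. The method also needs
$a>0$, so it does not reach the wider class of indecomposable maps treated in
\cite{Gurvits}.

\end{document}
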